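# Upper limits without injections for semicoherent continuous gravitational-wave searches in disturbed data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Upper limits on continuous gravitational waves usually come from expensive signal injections, or from a Gaussian-noise calculation that is distrusted wherever the data are disturbed. We prove that in a semicoherent search the Gaussian calculation remains reliable when an arbitrary independent disturbance is added to a known Gaussian noise floor. First, such a disturbance cancels on average at most a fraction $1/(4N_{\rm eff})$ of the signal power, where $N_{\rm eff}$ grows in proportion to the number of segments. Second, it raises the false-dismissal probability by at most an explicit term, which is below $0.75/N_{\rm eff}$ at a typical threshold of the LIGO Galactic Center search. Third, under a checkable condition this term can be dropped, and pure Gaussian noise is exactly the worst case. Loudest-candidate upper limits with guaranteed coverage then require no injections into the data. We extend the first two results to weighted statistics, and give a corresponding bound for the permanence veto.

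## I. Introduction

The main product of a search for continuous gravitational waves (CWs) that finds no signal is an upper limit on the amplitude $h_0$ in each frequency band. Such a limit asserts that a stronger signal would have stood out above the loudest candidate. Real data contain lines and transients, which can interfere destructively with a signal, and so the assertion is normally tested by injecting signals.

Behnke, Papa and Prix [1] made this test several times faster for the Galactic Center (GC) search [2], by extrapolating each trial signal from two amplitudes. Their procedure still needed 796 400 injections and about a week on a thousand compute nodes. It left a statistical error of up to 5% in $h_0$.

Later work has taken three directions.

- Wette [3] and Dreissigacker, Prix and Wette [4] compute the limit without injections into the data, assuming Gaussian noise (see also [5]).
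- Current searches reduce the injection effort by rescaling simulated signals [6], or by extrapolating from a few quiet bands [7]. The extrapolation is not trusted in disturbed bands, and the 2026 search [7] places no limit in 1159 of its 9500 bands.
- Dergachev's universal statistic [8] needs no Gaussian assumption and overestimates by up to about 5% in Gaussian noise. It is derived for independent, identically distributed noise values, with the signal added to one of them. That model has no interference between signal and noise.

In this paper we bound the interference itself, uniformly over all additive disturbances. The unknown frequency of a signal within one grid spacing scrambles its phase from segment to segment, so a disturbance cannot stay in antiphase with more than a small part of the signal population. Meanwhile the disturbance's own power always raises the statistic. A related benefit of noncoherent combining is known for specific jamming signals in communications [9]. We know of no earlier bound on CW false dismissal that holds for every disturbance.

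Section II describes the search and Sec. III bounds the interference. Section IV derives the upper limits, and Sec. V treats postprocessing and weighted statistics. Section VI discusses the results and their limitations. The GC search serves as the example throughout. All new numbers were evaluated by hand, and no data were analyzed.

## II. The search

### A. The data and the detection statistic

We represent a narrow band of data by its complex envelope, with one component per detector. As usual, the noise floor is taken to be flat across the instantaneous signal bandwidth, and we divide by its time-dependent amplitude spectral density. We use the barycentric time $\tau$ as the variable and absorb the Jacobian into the amplitude, so that $\langle u,v\rangle=\int u^\dagger v\,d\tau$. The data are

$$x=z+g+s. \tag{1}$$

Here $s$ is the signal and $z$ is the Gaussian floor. The real and imaginary parts of $z$ in an orthonormal basis are independent standard normal variables.

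The disturbance $g$ is arbitrary, except that it is independent of $z$ and of the signal parameters. It may be loud, nonstationary or coincident between detectors. Gaussian noise in excess of the assumed floor can be included in $g$, so a lower bound on the floor suffices. We condition on $g$ throughout.

For a given template, the $\mathcal F$-statistic [10] of segment $\ell$ is $2\mathcal F_\ell=\|P_\ell x\|^2$, where $P_\ell$ is an orthogonal projector of complex rank two. With $N$ disjoint segments and $P=\sum_\ell P_\ell$, the search computes

$$W=N\langle2\mathcal F\rangle=\|Px\|^2 .$$

For fixed $s$, this has a $\chi^2$ distribution with $4N$ degrees of freedom and noncentrality

$$\Lambda=\|P(s+g)\|^2=\lambda+y+X, \tag{2}$$

where

$$b=Ps,\qquad \lambda=\|b\|^2,\qquad y=\|Pg\|^2,\qquad X=2\,{\rm Re}\langle Pg,b\rangle .$$

The interference term $X$ is linear in $h_0$ and is the only term that can be negative.

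### B. The signal population

We assign each signal to one template, for instance the nearest, and divide the population into *cells* of signals that share a template. Within a cell

$$s(\tau)=e^{i(\phi_0+2\pi\delta\tau)}s_\omega(\tau). \tag{3}$$

The initial phase $\phi_0$ is uniform. The frequency offset $\delta$ is uniform on an interval of length $\Delta f$, normally one grid spacing. These two are independent of each other and of the remaining parameters $\omega$ (orientation, spin-down and sky position). Some such randomness is necessary, since $g=-s$ cancels any fixed signal.

A cell may contain a distribution of $\omega$, as for population-averaged limits, or a single $\omega$, as for strict limits. We assume $\lambda>0$ and write $\mathrm E$ for the average over a cell.

Let $H(u)$ be the probability that a $\chi^2$ variable with $4N$ degrees of freedom and noncentrality $u$ is at most a threshold $t$. It decreases with $u$. We define

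$$p_{\rm fd}=\Pr(W\le t)=\mathrm E\,H(\Lambda),\qquad G(v)=\mathrm E\,H(\lambda+v). \tag{4}$$

Thus $G(0)$ is the false-dismissal probability in Gaussian noise, the quantity computed in [3–5].

The GC search had $N=630$ and $\Delta f=1/T_{\rm seg}$. Its tabulated loudest candidates have $\langle2\mathcal F\rangle$ between about 4.70 and 4.75 [1], so we use $t=2980$ in the examples.

## III. Interference between signal and disturbance

### A. The effective number of waveforms

The matrix $\Sigma=\mathrm E[bb^\dagger/\lambda]$ is positive semidefinite and has unit trace. We call

$$N_{\rm eff}=1/\|\Sigma\| \tag{5}$$

the effective number of waveforms in the cell, where $\|\Sigma\|$ is the largest eigenvalue. It depends on neither $h_0$ nor $g$.

For fixed $\omega$, let $p=\sup_\tau|s_\omega(\tau)|^2$ be the peak rate at which squared signal-to-noise ratio (SNR) accumulates. Let $\lambda_{\min}$ be the minimum of $\lambda$ over $\delta$. Then

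$$N_{\rm eff}\ge\frac{N}{\mathrm E[R]},\qquad R=\frac{Np}{\Delta f\,\lambda_{\min}}. \tag{6}$$

To see this, take any unit vector $e$. As a function of $\delta$, the product $\langle e,s\rangle$ is, up to a constant phase, the Fourier transform of $e^\dagger s_\omega$. Extending the $\delta$ integral to the real line and applying Plancherel's theorem gives

$$\mathrm E_\delta|\langle e,s\rangle|^2\le\frac1{\Delta f}\int|e^\dagger s_\omega|^2\,d\tau\le\frac p{\Delta f}. \tag{7}$$

For $e$ in the range of $P$ we have $\langle e,b\rangle=\langle e,s\rangle$. Hence $\langle e,\Sigma e\rangle\le\mathrm E[p/(\Delta f\,\lambda_{\min})]$, which proves (6). No assumption on gaps, antenna patterns or the size of the mismatch was used.

For $\Delta f=1/T_{\rm seg}$ we have $R=(p/\bar p)/(1-m_{\max})$. Here $\bar p$ is the mean rate over the segments and $m_{\max}$ is the largest mismatch over $\delta$. Thus $R$ can be found from noise-free waveforms.

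In the GC search the fill level was 74%, the peak and mean antenna patterns were about 0.9 and 0.56, and mismatches reached about 40% [1]. These figures suggest $R\approx3.6$ and $N_{\rm eff}\gtrsim170$. This is only indicative, because polarization and a varying floor will raise $R$.

### B. The canceled fraction

*For every disturbance,*

$$\mathrm E\left[\frac{(\lambda-\Lambda)_+}{\lambda}\right]\le\frac1{4N_{\rm eff}}, \tag{8}$$

*where $u_+=\max(u,0)$.*

Averaging first over $\phi_0$, we obtain

$$\mathrm E[X^2/\lambda]=2\langle Pg,\Sigma Pg\rangle\le 2y/N_{\rm eff}. \tag{9}$$

The shift $\phi_0\to\phi_0+\pi$ reverses $X$ and preserves $\lambda$, so negative values of $X$ contribute half of (9). For $d>0$ we have $(u-d)_+\le u_+^2/(4d)$. Therefore

$$\mathrm E\left[\frac{(-X-d)_+}{\lambda}\right]\le\frac{y}{4dN_{\rm eff}}. \tag{10}$$

Choosing $d=y$ gives (8), and the case $y=0$ is trivial. The strength of the disturbance has dropped out.

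By Markov's inequality, $\Lambda\le(1-\eta)\lambda$ has probability at most $1/(4\eta N_{\rm eff})$. So for any $0<\eta<1$,

$$p_{\rm fd}\le\mathrm E\,H\big((1-\eta)\lambda\big)+\frac1{4\eta N_{\rm eff}}. \tag{11}$$

This form is useful when the threshold or the signal is very large.

### C. A line that hides signals

A loss of order $1/N$ does occur. Consider $N$ contiguous segments spanning $T=NT_{\rm seg}$, centered on $\tau=0$. Take a signal of constant amplitude $A$, with $\rho^2=A^2T$ and $|\delta|\le1/(2T_{\rm seg})$. Let the range of each $P_\ell$ contain the constant function on its segment. Then $\lambda\ge4\rho^2/\pi^2>0.40\rho^2$ throughout the cell.

For the stable line $g=-A$,

$$\Lambda\le\|s+g\|^2=2\rho^2\left[1-\cos\phi_0\,\frac{\sin\pi\delta T}{\pi\delta T}\right].$$

This is below $0.38\rho^2$ when $|\delta|\le1/(4T)$ and $|\phi_0|\le\pi/7$, an event of probability $1/(14N)$. Set $t=4N+0.39\rho^2$ and let $\rho\to\infty$. Then $G(0)\to0$, whereas $\liminf p_{\rm fd}\ge1/(14N)$.

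The order $1/N$ in (8) and (11) is therefore optimal. The example also shows why the protection is special to searches with many segments.

## IV. Upper limits

### A. The loudest-candidate upper limit

We first show that any bound on $p_{\rm fd}$ that is uniform in $g$ yields a limit with guaranteed coverage. Average the bound over the cells of a frequency band. Let $U(t)$ be an amplitude above which the averaged bound never exceeds $\alpha$. Let $L$ be the loudest value of $W$ in the band, or any larger number.

*For every true amplitude $h_0$ and every disturbance,*

$$\Pr[U(L)<h_0]\le\alpha . \tag{12}$$

Indeed, let $\mathcal T=\{t:U(t)<h_0\}$. The statistic at the signal's own template satisfies $W\le L$. The event $L\in\mathcal T$ is therefore contained in the union of the events $\{W\le t\}$ over $t\in\mathcal T$. These events are nested, and each has probability at most $\alpha$, which proves (12).

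### B. The false-dismissal bound

Define $a(i)=e^{-t/2}(t/2)^i/i!$ and the constants

$$S_1=\max_{j\ge0}\,j\,a(2N+j-1),\qquad S_2=\tfrac12\max_{j\ge0}\,j\,[a(2N+j-1)-a(2N+j)],$$

$$B=\frac1{1-e^{-1/S_1}} . \tag{13}$$

They depend only on $N$ and $t$.

*For every amplitude and every disturbance,*

$$p_{\rm fd}\le G(0)+\varepsilon,\qquad \varepsilon=\frac{B}{4N_{\rm eff}}. \tag{14}$$

We use the classical Poisson representation of the noncentral $\chi^2$ distribution [11]. It states that $H(u)=\mathrm E_J\,w(J)$, where $J$ is Poisson with mean $u/2$ and $w(j)=\sum_{i\ge2N+j}a(i)$. For any bounded function $f$,

$$\frac{d}{du}\mathrm E_Jf(J)=\tfrac12\mathrm E_J[f(J+1)-f(J)],\qquad u\,\mathrm E_Jf(J)=2\,\mathrm E_J[Jf(J-1)].$$

These identities give

$$-uH'(u)=\mathrm E_J[J\,a(2N+J-1)]\le S_1,$$

$$uH''(u)=\tfrac12\mathrm E_J\big[J\{a(2N+J-1)-a(2N+J)\}\big]\le S_2 . \tag{15}$$

Let $u<u'$ and $r=\ln(u'/u)$. The first bound implies $H(u)-H(u')\le\min(1,S_1r)$. The ratio of this minimum to $1-e^{-r}$ increases up to $r=1/S_1$ and then decreases, so its maximum is $B$. Hence, for all $u\ge0$ and $u'>0$,

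$$H(u)-H(u')\le B\,\frac{(u'-u)_+}{u'} . \tag{16}$$

Setting $u=\Lambda$ and $u'=\lambda$, and applying (8), proves (14).

It follows from (12) that the Gaussian-noise limit computed at confidence $1-\alpha+\varepsilon$ has coverage at least $1-\alpha$ in the presence of any disturbance.

For the GC search, ratios of successive terms locate the maxima defining $S_1$ and $S_2$ at $j=237$ and $j=271$. Stirling's bound on the factorial then gives

$$S_1<2.45,\qquad S_2<0.022,\qquad B<3,\qquad \varepsilon<\frac{0.75}{N_{\rm eff}} . \tag{17}$$

At $N_{\rm eff}=100$, computing the Gaussian limit at 90.75% therefore guarantees 90%. For comparison, the 100 trial signals per band used in [1] leave a statistical error of three percentage points.

### C. When Gaussian noise is the worst case

The bound (14) ignores the signals that the disturbance makes easier to detect. Counting them removes $\varepsilon$. Let

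$$c=\frac{2\ln2\,S_2}{N_{\rm eff}} .$$

*Suppose that at some amplitude there is a $k\ge c$ such that*

$$G(v)\le\alpha-kv\quad\text{for }0\le v\le4\varepsilon/k . \tag{18}$$

*Then $p_{\rm fd}\le\alpha$ for every disturbance, at this and at all larger amplitudes. In particular, if (18) holds with $\alpha=G(0)$, then at this amplitude*

$$\sup_g p_{\rm fd}=G(0). \tag{19}$$

We derive one bound for weak disturbances and one for strong ones.

Put $u=\lambda+y$ and $\xi=|X|$, and note that $\xi\le2\sqrt{\lambda y}\le u$. By the sign symmetry of $X$, $p_{\rm fd}$ is the cell average of $\frac12[H(u+\xi)+H(u-\xi)]$. Taylor's formula and (15) give

$$\frac{H(u+\xi)+H(u-\xi)}2-H(u)=\frac12\int_{-\xi}^{\xi}(\xi-|v|)\,H''(u+v)\,dv\le\frac{S_2}2\int_{-\xi}^{\xi}\frac{\xi-|v|}{u+v}\,dv .$$

The last integral is

$$u\sum_{j\ge1}\frac{(\xi/u)^{2j}}{j(2j-1)}\le2\ln2\,\frac{\xi^2}u\le2\ln2\,\frac{X^2}\lambda .$$

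With (9) we obtain

$$p_{\rm fd}\le G(y)+cy . \tag{20}$$

Next apply (16) with $u=\Lambda$ and $u'=\lambda+y/2$. Its right-hand side is at most $B(-X-y/2)_+/\lambda$. Equation (10) with $d=y/2$ then gives

$$p_{\rm fd}\le G(y/2)+2\varepsilon . \tag{21}$$

If $y\le4\varepsilon/k$, then (18) and (20) give $p_{\rm fd}\le\alpha-(k-c)y\le\alpha$. Otherwise (18) and (21) give $p_{\rm fd}\le G(2\varepsilon/k)+2\varepsilon\le\alpha$.

Raising the amplitude lowers $G(v)$ and leaves $c$ and $\varepsilon$ unchanged, so (18) continues to hold. The supremum in (19) is attained at $g=0$. This completes the proof.

Condition (18) involves only the Gaussian-noise calculation. It can be applied with a different $\alpha$ in each cell before averaging.

In the GC search, three percentage points of confidence corresponded to at most about 5% in $h_0$ [1]. Near threshold this is a change of about 46 in $\lambda$, which suggests $k\approx6\times10^{-4}$. We therefore estimate, but have not verified, that (18) holds for that population once $N_{\rm eff}\gtrsim110$.

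### D. Strict limits

For a single orientation the condition takes a closed form. Choose the amplitude at which $H(\lambda_{\min})=\alpha$. This is the Gaussian limit at the worst frequency offset. Let $\kappa=-H'/H$ at $\lambda_{\min}$.

*This limit is valid for every disturbance if*

$$\varepsilon\le3\alpha/16\qquad\text{and}\qquad\alpha\kappa\ge2c . \tag{22}$$

The proof uses the log-concavity of $H$, which is known [12] and can be seen as follows. The ratio $-2H'/H$ is the mean of $a(2N+j)/w(j)$ with weights proportional to $(u/2)^jw(j)/j!$. This fraction increases with $j$, and raising $u$ moves the weights to larger $j$. So $-H'/H$ increases with $u$.

Consequently, for $\kappa v\le3/2$,

$$G(v)\le H(\lambda_{\min}+v)\le\alpha e^{-\kappa v}\le\alpha-\tfrac12\alpha\kappa v .$$

Under (22), this is condition (18) with $k=\alpha\kappa/2$.

For the GC example with $\alpha=0.1$, the $\chi^2$ variable has mean $2520+u$ and variance $5040+4u$. Cantelli's inequality gives $H(378)\ge1/2$ and $H(728)\le0.1$. Log-concavity then implies $\kappa\ge(\ln5)/350$. Since $c<0.031/N_{\rm eff}$, condition (22) holds rigorously for $N_{\rm eff}\ge135$. The normal approximation gives $\alpha\kappa\approx2\times10^{-3}$, which would lower the requirement to about 40.

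## V. Postprocessing

### A. Known-lines cleaning

Contaminated data may be removed separately for each template, using information independent of $z$ and of the signal, such as auxiliary channels. Removing segments leaves a projector of the same form with a smaller $N$, so Secs. III and IV apply unchanged. If $N$ differs between templates, candidates can be ranked by their Gaussian tail probability. The loudest candidate then fixes a threshold $t$ in each cell, and the proof of (12) is the same.

The GC search discarded templates when more than 30% of their data might be affected by 1 Hz lines [1]. No such cut is needed for coverage.

### B. The permanence veto

The permanence veto of [1] removes the loudest segment. This amounts to thresholding

$$W_{\rm pv}=W-\max_\ell2\mathcal F_\ell .$$

Take a cell with fixed $\omega$, and let $\beta_\ell=\sup_\delta\|P_\ell s\|$. Let $\mathcal B(t)$ denote any of the above bounds on $p_{\rm fd}$ that is uniform in $g$.

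*For every $r>0$ and every disturbance,*

$$\Pr(W_{\rm pv}\le t)\le\mathcal B(t+r)+\sum_\ell\Pr[\chi_4^2(4\beta_\ell^2)>r], \tag{23}$$

*where $\chi_4^2(u)$ has noncentrality $u$.*

We first show that strong disturbances can be replaced by weak ones. Write $P_\ell g=\gamma e$ with $\|e\|=1$. If $\gamma>\beta_\ell$, replace $\gamma$ by $\gamma'=(2\beta_\ell-\gamma)_+\le\beta_\ell$. Since $\gamma+\gamma'\ge2\beta_\ell$, every signal in the cell satisfies

$$\|P_\ell s+\gamma e\|^2-\|P_\ell s+\gamma'e\|^2=(\gamma-\gamma')\big(\gamma+\gamma'+2\,{\rm Re}\langle e,P_\ell s\rangle\big)\ge0 .$$

The replacement thus lowers the noncentrality of that segment. For a fixed signal the segments are independent, and $W_{\rm pv}$ is nondecreasing in each $2\mathcal F_\ell$. So the replacement can only raise $\Pr(W_{\rm pv}\le t)$.

After all replacements, segment $\ell$ has noncentrality at most $4\beta_\ell^2$. If $W_{\rm pv}\le t$, then either $W\le t+r$ or some segment exceeds $r$. A union bound gives (23).

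Averaging (23) over $\omega$, with $r$ chosen for each $\omega$ and $h_0$, yields a limit based on the loudest $W_{\rm pv}$. This limit is not spoiled by an arbitrarily loud transient in one segment.

As an idealized version of the GC search, take $\beta_\ell=1$ in all 630 segments. With $r=50$ the sum in (23) is about $10^{-3}$. In Gaussian noise the veto already removes a segment with $2\mathcal F_\ell\approx22$. The guarantee therefore costs about 28 units of noncentrality, or 2–3% in amplitude.

### C. Weighted statistics

Recent searches weight their segments [7], and the noise estimate used for normalization may differ from the true floor. Both cases give a statistic $W_Q=\langle x,Qx\rangle$, with $Q$ positive semidefinite and of finite rank. We allow $Q$ to depend on $g$, but not on $z$ or on the signal within the cell. Let $q$ be its largest eigenvalue, and let $f_*$ be the maximum of the probability density of $\langle z,Qz\rangle$.

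*For every disturbance,*

$$\Pr(W_Q\le t)\le\Pr(\langle z+s,Q(z+s)\rangle\le t)+\frac{q\,f_*\,\mathrm E[p]}{4\,\Delta f}. \tag{24}$$

Let $q_i>0$ and $e_i$ be the eigenvalues and eigenvectors of $Q$. For a fixed signal, $W_Q$ is a sum of independent terms $q_i\chi^2_2(\Lambda_i)$, with $\Lambda_i=|\langle e_i,s+g\rangle|^2$. Its Laplace transform is

$$\prod_i\frac1{1+2\zeta q_i}\exp\left(-\frac{\zeta q_i\Lambda_i}{1+2\zeta q_i}\right).$$

Denote its distribution function at $t$ by $H_Q$ and its density by $f$. Differentiating the transform gives

$$\frac{\partial H_Q}{\partial\Lambda_i}=-\frac12\int_0^te^{-v/2q_i}f(t-v)\,dv .$$

A noncentral $\chi^2$ variable is a central one plus an independent variable. Hence $0\le f\le f_*$ for all values of the $\Lambda_i$.

Now integrate along the straight line from $\Lambda_i^0=|\langle e_i,s\rangle|^2$ to $\Lambda_i$. The increase in $H_Q$ is at most

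$$\frac{f_*}2\int_0^\infty(-Y_v)_+\,dv,\qquad Y_v=\sum_ie^{-v/2q_i}(\Lambda_i-\Lambda_i^0). \tag{25}$$

With $A_v=\sum_ie^{-v/4q_i}e_ie_i^\dagger$, we have $Y_v=y_v+X_v$, where $y_v=\|A_vg\|^2$ and $X_v=2\,{\rm Re}\langle A_v^2g,s\rangle$. Equation (7) and the bound $\|A_v^2g\|^2\le e^{-v/2q}y_v$ give

$$\mathrm E[X_v^2]\le2e^{-v/2q}\,y_v\,\mathrm E[p]/\Delta f .$$

As in Sec. III B,

$$\mathrm E(-Y_v)_+\le\frac{\mathrm E[X_v^2]}{8y_v}\le\frac{e^{-v/2q}\,\mathrm E[p]}{4\,\Delta f}.$$

Inserting this into the average of (25) proves (24).

The first term on the right of (24) is evaluated with the true floor and the actual weights. It therefore includes any loss caused by an inflated noise estimate.

The second term grows as $h_0^2$, so very loud signals need a separate bound. The derivation of (8) holds with $Q^{1/2}$ in place of $P$, in (5) as well. It controls the loss in $\Lambda_Q=\|Q^{1/2}(s+g)\|^2$. For a fixed signal, $W_Q$ has mean $2\,{\rm tr}\,Q+\Lambda_Q$ and variance at most $4\,{\rm tr}\,Q^2+4q\Lambda_Q$. Chebyshev's inequality then supplies the analog of (11).

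The search [7] used 31 675 segments with weights of unit mean. At its quoted sensitivity the mean squared SNR per segment is about 0.65. The normal approximation for $f_*$ then puts the last term of (24) at roughly $2\times10^{-4}\,q\,p/\bar p$.

## VI. Discussion

The semianalytic procedure of [1] reduced the number of injections needed for an upper limit. The method of [3, 4] eliminated them by assuming Gaussian noise. The results above show that, under model (1), this assumption can be dropped. The calculation needs only the loudest candidate, the noise floor and noise-free waveforms.

(i) A disturbance cancels on average at most a fraction $1/(4N_{\rm eff})$ of the signal power, and this order in $N$ is optimal.

(ii) The Gaussian limit, computed at a confidence raised by $\varepsilon$, has guaranteed coverage for every disturbance. Disturbed bands can therefore be given a limit from their own loudest candidate.

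(iii) Under (18) or (22) no correction is needed. Under (18) with $\alpha=G(0)$, no smaller bound on $p_{\rm fd}$ is possible. The limit then equals the one that an unlimited injection campaign in pure Gaussian noise would give with the same recovery criterion.

(iv) Line removal, the permanence veto and weighted statistics are covered, with explicit corrections where they are needed.

The gain is in validity and cost. Limits in quiet bands do not become lower, and a disturbance still weakens a limit by raising the loudest candidate.

There are three further restrictions. First, a lower bound on the Gaussian floor is required, and it must be accurate for the limit to be tight. In the GC search, a 1% margin on the noise power would cost 2–3% in amplitude. The universal statistic [8] needs no such floor and remains preferable when none is known.

Second, we assume that the weights do not depend on the Gaussian noise or on the signal. A running median taken over the analyzed frequency bins satisfies this only approximately.

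Third, we give no guarantee for the $\mathcal F$-statistic consistency veto, for line-robust Bayes factors [13] or for coherent follow-ups. A loud line in one detector, for example, can trigger the consistency veto even when a signal is present. Candidates removed by these steps must be kept in $L$, or their templates must be declared excluded parameter space.
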